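\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{Lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{hyp}[theo]{Hypothesis}
\newtheorem{Def}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\ep}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The spectrum of non-reversible jump processes]
{Agmon-type estimates for the spectrum of non-reversible jump processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We locate the spectrum of the generator of a finite Markov jump process in terms of
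the lengths and affinities of its cycles. It lies in the convex hull of the spectra of
homogeneous ring walks with the same lengths and affinities, and no smaller convex set
will do. This proves the ellipse conjecture of Uhl and Seifert, which we also extend
to bounded jump kernels on general state spaces. The dissipation--coherence inequality
conjectured by Oberreiter, Seifert and Barato is shown to hold for an exponentially
conjugated process, and to fail by an arbitrarily large factor for the process itself.
The estimates rest on an exponential conjugation, with a weight read off from the eigenfunction.
\end{abstract}

\maketitle

\section{Introduction}

We bound the complex eigenvalues of generators of non-reversible jump processes. Such
eigenvalues describe damped oscillations, and the question is how much irreversibility
is needed to produce them. Our tool is an exponential weight, as in Agmon's method \cite{Ag},
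which was developed for reversible jump processes by Klein, L\'eonard and
Rosenberger \cite{KLR}. They conjugate the generator with $e^{\varphi}$ and pair each
jump with its reverse. This splits the quadratic form into a positive part and an
effective potential, which is then controlled by convexity. Our argument has a similar splitting, with
two differences. The phase function is the exact one, $\varphi=\log|v|$ for an
eigenfunction $v$. The reversible measure, which no longer exists, is replaced by an
invariant measure of the \emph{conjugated} jump rates.

Bounds on the eigenvalues of non-negative matrices in terms of the number of states go
back to Dmitriev and Dynkin \cite{DD} and Karpelevich \cite{Ka}. Bounds in terms of
the lengths of cycles are due to Kellogg, Stephens and Johnson \cite{KS,JKS}. None of
these detects how close the process is to being reversible. That is measured by the
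affinities of the cycles or by the entropy production, and work on biochemical clocks
has led to a conjecture for each of the two. Uhl and Seifert \cite{US} conjectured
that the largest affinity per step confines the whole spectrum to an ellipse.
Oberreiter, Seifert and Barato \cite{OSB} conjectured that the entropy production
limits the coherence of the slowest mode. We prove the first conjecture in a stronger
form, and we disprove the second.

\begin{hyp}\label{H1}
$X$ is a finite set and $L=(L_{xy})_{x,y\in X}$ is a real matrix whose off-diagonal
entries $k(x,y):=L_{xy}$, $x\ne y$, the jump rates, are non-negative.
\end{hyp}

By the Perron--Frobenius theorem, $\lambda_0:=\max\re\spec L$ is an eigenvalue. We set
\[
 w:=\max_{x\in X}\,(\lambda_0-L_{xx})\ge0 ,
\]
and we write eigenvalues as $\lambda=\lambda_0-\lambda_R+i\lambda_I$ with
$\lambda_R\geq0$, $\lambda_I\in\R$. If $L1=0$, we call $L$ a \emph{Markov generator}.
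Then $\lambda_0=0$ and $w$ is the largest escape rate. The hypothesis also allows
killing, and it covers all non-negative matrices. We say that the jumps are
\emph{two-way} if $k(x,y)>0$ implies $k(y,x)>0$.

\begin{Def}\label{D1}
A cycle $c$ of length $n_c=n\ge3$ is a sequence of distinct states $x_1,\dots,x_n$
with $k(x_j,x_{j+1})>0$ for all $j$, where $x_{n+1}=x_1$. Its affinity and its bias are
\[
 \A_c:=\sum_{j=1}^n\log\frac{k(x_j,x_{j+1})}{k(x_{j+1},x_j)}\in(-\infty,\infty],
 \qquad t_c:=\tanh\frac{|\A_c|}{2n_c}\in[0,1].
\]
With $z_j(n,t):=\cos\frac{2\pi j}{n}+it\sin\frac{2\pi j}{n}$ we define the polygons
\[
 \Pi(n,t):=\conv\{-1,z_1(n,t),\dots,z_n(n,t)\},\qquad
 \K(L):=\conv\Bigl([-1,1]\cup\bigcup_c\Pi(n_c,t_c)\Bigr).
\]
\end{Def}

The numbers $z_j(n,t)-1$ are the eigenvalues of the walk on $\Z/n\Z$ with forward
rate $\frac{1+t}2$ and backward rate $\frac{1-t}2$. For $n=n_c$ and $t=t_c$ this is
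the homogeneous ring with affinity $|\A_c|$. The point $-1$ accounts for jumps back
and forth between two states. Our main result says that these simplest processes are
the extreme ones.

\begin{theo}\label{T1}
Assume Hypothesis \ref{H1}.
\begin{enumerate}
\item[(a)] We have $\spec L\subset\lambda_0+w\,(\K(L)-1)$.
\item[(b)] Let $L\neq0$ be a Markov generator with two-way jumps. Consider all Markov
generators on $X$ with largest escape rate $1$ which have the same allowed jumps and
the same cycle affinities as $L$. The closed convex hull of the union of their spectra
equals $\K(L)-1$.
\end{enumerate}
\end{theo}

\begin{cor}[Uhl--Seifert conjecture]\label{C1}
Assume Hypothesis \ref{H1} and let $t:=\max_ct_c$, with $t=0$ if there is no cycle.
Then every eigenvalue satisfies
\begin{equation}\label{ellipse}
 \lambda_I^2\le t^2\,\lambda_R\,(2w-\lambda_R),\qquad 0\le\lambda_R\le2w .
\end{equation}
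If $\lambda_I\ne0$, equality in the first inequality is possible only for
$\lambda=\lambda_0+w(z_j(n_c,t)-1)$, where $c$ is a cycle with $t_c=t$.
\end{cor}

In \cite{US}, \eqref{ellipse} was established for small perturbations of a
homogeneous ring and tested numerically. Weaker bounds were obtained in \cite{KOI}.
The closest result known to us is that of Xu, Kolchinsky, Delvenne and Ito
\cite{XKDI}. For an irreducible Markov generator with invariant distribution $\mu$
they prove \eqref{ellipse} with $t$ replaced by $\tanh(f/2)$, where
\[
 f=\max_{k(x,y)>0}\ \log\frac{\mu(x)k(x,y)}{\mu(y)k(y,x)} ,
\]
and they record the conjecture as open. One always has $f\ge|\A_c|/n_c$, and on a
ring $f$ can be arbitrarily close to $|\A_c|$. The sides of $\K(L)$ which end at the
vertex $1$ give
\begin{equation}\label{sector}
 |\lambda_I|\le\lambda_R\,\max_c\;t_c\cot(\pi/n_c).
\end{equation}
This was conjectured by Barato and Seifert \cite{BS} and proved by Ohga, Ito and
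Kolchinsky \cite{OIK}. From \cite{OIK} we borrow the decomposition of a current into
cycles aligned with it (see also \cite{PBS}), and the use of the Cauchy--Schwarz and
Jensen inequalities on each cycle. The new ingredients are the choice of the measure
in Lemma \ref{Lconj} and the inequality for inscribed polygons in Lemma \ref{Lpoly}.
The latter takes the place of the isoperimetric inequality used in \cite{OIK}.

On a general state space we express the bound on the affinities by an eikonal
inequality for a phase function.

\begin{theo}\label{T2}
Let $(X,m)$ be a countably generated probability space, let $k\ge0$ be bounded and
measurable on $X\times X$, and let
\[
 Lu(x)=\int(u(y)-u(x))\,k(x,y)\,m(dy),\qquad
 w=\operatorname*{ess\,sup}_x\int k(x,y)\,m(dy).
\]
Assume that for some $a\ge0$ and some bounded measurable $\varphi:X\to\R$
\begin{equation}\label{eik}
 k(x,y)\,e^{\varphi(y)-\varphi(x)}\le e^a\,k(y,x)\,e^{\varphi(x)-\varphi(y)},
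 \qquad x,y\in X .
\end{equation}
Then every point $-\lambda_R+i\lambda_I$ of the spectrum of $L$ in $L^2(X,m)$
satisfies \eqref{ellipse} with $t=\tanh(a/2)$.
\end{theo}

We return to finite $X$. An irreducible process with two-way rates $k$ and invariant
distribution $\mu$ has the entropy production
\[
 \sigma:=\sum_{x\ne y}\mu(x)k(x,y)\log\frac{\mu(x)k(x,y)}{\mu(y)k(y,x)} ,
\]
where terms with $k(x,y)=0$ are omitted. Let $\lambda$ be the non-zero eigenvalue of
its generator with the smallest $\lambda_R$. The conjecture of \cite{OSB} states that
\begin{equation}\label{osb}
 \sigma\ge\lambda_I^2/\lambda_R\qquad\text{whenever}\quad|\lambda_I|\ge\lambda_R .
\end{equation}
Equivalently, the entropy $2\pi\sigma/|\lambda_I|$ produced per period is at least
$4\pi^2$ times the number $|\lambda_I|/(2\pi\lambda_R)$ of coherent oscillations. A
bound of this form was derived for limit cycles with weak noise in \cite{SF}. As far
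as we recall, J.~Gu has obtained a weaker inequality, with an extra factor that
measures how evenly the eigenfunction is spread over the states.

\begin{theo}\label{T3}
\begin{enumerate}
\item[(a)] Assume Hypothesis \ref{H1} with two-way jumps, and let $Lv=\lambda v$,
$v\ne0$. Let $\sigma^v$ be the entropy production of the rates
$k(x,y)|v(y)|/|v(x)|$ on any connected component of $\{v\ne0\}$. Then
$\lambda_I^2\le\lambda_R\,\sigma^v$.
\item[(b)] For all large $N$ there is an irreducible Markov generator on $N+2$
states, with two-way jumps, whose non-zero eigenvalues with the smallest $\lambda_R$
form a single pair $-\lambda_R\pm i\lambda_I$, such that
\[
 \lambda_R\to1,\qquad\lambda_I\to\infty,\qquad\sigma\to0\qquad(N\to\infty).
\]
\end{enumerate}
\end{theo}

Thus \eqref{osb} is false, and it stays false if its right hand side is multiplied by
any positive constant and any fixed lower bound is imposed on $|\lambda_I|/\lambda_R$.
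By (a), it does hold for every eigenvalue once $\sigma$ is replaced by $\sigma^v$.
The two quantities agree if $|v|$ is constant.

\begin{rem}
Theorem \ref{T1} determines the convex hull of the possible eigenvalues. We do not
determine the set itself, which for a fixed number of states is not convex in general
even when the affinities are unrestricted \cite{Ka}. We know of no earlier proof of
\eqref{ellipse} and of no earlier counterexample to \eqref{osb}, but our knowledge of
the work on these two conjectures after 2025 is incomplete.
\end{rem}

\section{Preliminary Results}

Lemmata \ref{Lconj} and \ref{Lcyc} carry out the conjugation and reduce the problem to
a single cycle. Lemmata \ref{Lpoly} and \ref{Lone} treat that cycle by elementary
geometry.

We assume Hypothesis \ref{H1} and fix $v\ne0$ with $Lv=\lambda v$. On the set
$\{v\ne0\}$ we write $v=e^{\varphi+i\theta}$ with real $\varphi$ and $\theta$, and we
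introduce the conjugated rates
\[
 k^\varphi(x,y):=k(x,y)\,e^{\varphi(y)-\varphi(x)},\qquad x\ne y .
\]
Let $Y\subset\{v\neq0\}$ be a closed communicating class of these rates, and let
$\mu>0$ be their invariant probability distribution on $Y$. The class may consist of
one point. For $x,y\in Y$ we set $\theta_{xy}:=\theta(y)-\theta(x)$ and
\[
 F(x,y):=\mu(x)k^\varphi(x,y),\qquad
 V^\varphi(x):=\lambda_0-L_{xx}-\sum_{y}k^\varphi(x,y).
\]
In this section sums over states run over $Y$, and $k^\varphi(x,x):=0$. The invariance
of $\mu$ means that
\begin{equation}\label{bal}
 \sum_yF(x,y)=\sum_yF(y,x),\qquad x\in Y .
\end{equation}

The following lemma resembles \cite[Lemma 2.1]{KLR}. The effective
potential $V^\varphi$ need not be non-negative, but its mean is. This second fact is
one half of the variational formula of Donsker and Varadhan \cite{DV}, and we include
the proof.

\begin{Lem}\label{Lconj}
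We have
\begin{equation}\label{agmon}
 \lambda_0-\lambda=\sum_x\mu(x)V^\varphi(x)
 +\sum_{x,y}F(x,y)\bigl(1-e^{i\theta_{xy}}\bigr)
 \qquad\text{and}\qquad\sum_x\mu(x)V^\varphi(x)\ge0 .
\end{equation}
\end{Lem}

\begin{proof}
Let $x\in Y$. A state $y\notin Y$ does not contribute to $Lv(x)$, since $v(y)=0$ or
$k(x,y)=0$. Dividing the eigenvalue equation by $v(x)$ gives
\[
 \lambda=L_{xx}+\sum_yk^\varphi(x,y)e^{i\theta_{xy}} .
\]
Averaging with respect to $\mu$ yields the identity.

With $\tau:=w-\lambda_0$, the matrix $B:=L+\tau$ is non-negative and has spectral
radius $w$. For $z>\lambda_0$ the function
\[
 h:=(z-L)^{-1}1=\sum_{j\ge0}(z+\tau)^{-j-1}B^j1
\]
is therefore strictly positive on $X$, and $Lh\le zh$. Put $g:=\log h-\varphi$ on $Y$.
We drop the non-negative terms with $y\notin Y$ and use $e^s\ge1+s$. For $x\in Y$ this
gives
\[
 z\ge L_{xx}+\sum_yk^\varphi(x,y)e^{g(y)-g(x)}
 \ge\lambda_0-V^\varphi(x)+\sum_yk^\varphi(x,y)\bigl(g(y)-g(x)\bigr).
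\]
By \eqref{bal}, the last sum has $\mu$-mean zero. Letting $z\downarrow\lambda_0$
proves the inequality.
\end{proof}

We now pair each jump with its reverse. Let $\mathcal E$ be the set of ordered pairs
$e=(x,y)$ with $F(x,y)>F(y,x)$. For $e\in\mathcal E$ we write $\theta_e:=\theta_{xy}$
and
\begin{equation}\label{JS}
 J_e:=F(x,y)-F(y,x),\qquad S_e:=F(x,y)+F(y,x),\qquad r_e:=J_e/S_e\in(0,1].
\end{equation}
Then $2\artanh r_e=\log\bigl(F(x,y)/F(y,x)\bigr)$. Finally we set
\[
 M:=\sum_{x,y}F(x,y),\qquad Z:=\sum_{x,y}F(x,y)e^{i\theta_{xy}} .
\]

\begin{Lem}\label{Lcyc}
There are real numbers $M_0,Z_0$ with $|Z_0|\le M_0$, and finitely many cycles $c$
with edges in $\mathcal E$ and weights $j_c>0$, such that
\begin{equation}\label{dec}
 M=M_0+\sum_cj_c\sum_{e\in c}r_e^{-1},\qquad
 Z=Z_0+\sum_cj_c\sum_{e\in c}\bigl(r_e^{-1}\cos\theta_e+i\sin\theta_e\bigr).
\end{equation}
Each of these cycles satisfies
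\begin{equation}\label{cyc}
 \sum_{e\in c}\theta_e=0\qquad\text{and}\qquad\frac1{n_c}\sum_{e\in c}r_e\le t_c .
\end{equation}
\end{Lem}

\begin{proof}
Let $M_0$ and $Z_0$ be the contributions of the pairs with $F(x,y)=F(y,x)$. Then $Z_0$
is real and $|Z_0|\le M_0$. An edge $e\in\mathcal E$, together with its reverse,
contributes $S_e=J_er_e^{-1}$ to $M$ and $J_e(r_e^{-1}\cos\theta_e+i\sin\theta_e)$
to $Z$.

By \eqref{bal}, the inflow of $J$ equals its outflow at every state. If
$\mathcal E\neq\emptyset$, following edges of $\mathcal E$ therefore leads to a closed
path without repeated states. Its length is at least $3$, because $\mathcal E$ never
contains both orientations of an edge. The rates $k$ are positive along it, so it is
a cycle. We subtract the minimum of $J$ on this cycle from $J$ along the cycle. This
preserves the balance and removes an edge. Repeating the step gives
$J_e=\sum_{c\ni e}j_c$, and \eqref{dec} follows.

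The first relation in \eqref{cyc} is a telescoping sum. The second is trivial if
$\A_c=\infty$. Otherwise, for $e=(x,y)\in c$,
\[
 2\artanh r_e=\log\frac{k(x,y)}{k(y,x)}+\log\frac{\mu(x)}{\mu(y)}
 +2\bigl(\varphi(y)-\varphi(x)\bigr).
\]
The last two terms telescope along $c$. Thus $\sum_{e\in c}\artanh r_e=\A_c/2$, and
the concavity of $\tanh$ on $[0,\infty)$ gives the claim.
\end{proof}

The next lemma relates the perimeter and the signed area of a polygonal path
inscribed in the unit circle. The path may intersect itself and may wind around the
origin any number of times.

\begin{Lem}\label{Lpoly}
Let $n\ge3$ and $\theta_1,\dots,\theta_n\in\R$ with
$\Theta:=\sum_e\theta_e\in\pi\Z$. Define $\theta_*\in[0,\pi]$ and $s\in\R$ by
\begin{equation}\label{star}
 \sin\frac{\theta_*}2=\frac1n\sum_e\Bigl|\sin\frac{\theta_e}2\Bigr|,\qquad
 s=\frac1n\sum_e\sin\theta_e .
\end{equation}
Then
$\cos\theta_*+is\in P:=\conv\bigl(\{-1,1\}\cup\{\zeta\in\C:\zeta^n=e^{i\Theta}\}\bigr)$.
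\end{Lem}

\begin{proof}
The polygon $P$ is symmetric under complex conjugation. Changing all signs if
necessary, we may assume $s\ge0$. We may also assume $\theta_e\in(-\pi,\pi]$.

\medskip
{\sl Step 1:} We show that
\begin{equation}\label{defect}
 \sin\theta_*-s\ge\frac2n\Bigl|\sin\frac{\Theta-n\theta_*}2\Bigr| .
\end{equation}
Consider $\vartheta\in[0,\pi]$ as a function of $u=\sin(\vartheta/2)\in[0,1]$. Then
$\vartheta=2\arcsin u$ is convex. The function $\vartheta+\sin\vartheta$ is concave,
since its derivative with respect to $u$ is $4\sqrt{1-u^2}$. Jensen's inequality,
applied to $\vartheta_e=|\theta_e|$, gives
\[
 \delta:=\sum_e\vartheta_e-n\theta_*\ge0\qquad\text{and}\qquad
 n\sin\theta_*-\sum_e\sin\vartheta_e\ge\delta .
\]
Hence $n(\sin\theta_*-s)\ge\delta+2\sum_{\theta_e<0}\sin\vartheta_e$. On the other
hand,
\[
 \frac{\Theta-n\theta_*}2=\frac\delta2-\sum_{\theta_e<0}\vartheta_e .
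\]
Since $|\sin|$ is subadditive and $|\sin(\delta/2)|\le\delta/2$, we obtain
\eqref{defect}.

\medskip
{\sl Step 2:} We show that for $0<D\le\pi/n$ and $0\le\xi\le D$
\begin{equation}\label{trig}
 \sin\xi\,\sin(D-\xi)\le\frac1n\,\sin D\,\sin n\xi .
\end{equation}
The quotient $\sin(D-\xi)/\sin D=\cos\xi-\cot D\sin\xi$ is non-decreasing in $D$, so
we may take $D=\pi/n$. Let $G(\xi)$ be the right hand side of \eqref{trig} minus the
left hand side. Then $G(0)=0$ and $G(D-\xi)=G(\xi)$. For $\xi\in[0,D/2)$ and
$y:=D-2\xi\in(0,D]$ we have
\[
 G'(\xi)=\sin D\,\sin\frac{ny}2-\sin y .
\]
The quotient $\sin(ny/2)/\sin y$ decreases on $(0,D]$, because $y\cot y$ decreases on
$(0,\pi)$. At $y=D$ it equals $1/\sin D$. Thus $G'\ge0$ on $[0,D/2)$, which proves
\eqref{trig}.

\medskip
{\sl Step 3:} The upper boundary of $P$ consists of chords from $e^{i(\gamma-D)}$ to
$e^{i(\gamma+D)}$, where $0<D\le\pi/n$ and $D\le\gamma\le\pi-D$. At least one endpoint
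of each chord solves $\zeta^n=e^{i\Theta}$. We choose a chord with
$|\theta_*-\gamma|\le D$. Since $s\ge0$, it suffices to show that $\cos\theta_*+is$
does not lie above it, that is,
\begin{equation}\label{chord}
 \cos\gamma\cos\theta_*+s\sin\gamma-\cos D\le0 .
\end{equation}
Let $2\xi\in[0,2D]$ be the distance from $\theta_*$ to an endpoint $\gamma\pm D$ with
$e^{in(\gamma\pm D)}=e^{i\Theta}$. Then the right hand side of \eqref{defect} equals
$\frac2n\sin n\xi$, and
\[
 \cos(\theta_*-\gamma)-\cos D=2\sin\xi\,\sin(D-\xi).
\]
Using \eqref{defect} and $\sin\gamma\ge\sin D$, we see that the left hand side of
\eqref{chord} is
\[
 \cos(\theta_*-\gamma)-\cos D-(\sin\theta_*-s)\sin\gamma
 \le2\sin\xi\,\sin(D-\xi)-\frac2n\sin D\,\sin n\xi .
\]
By \eqref{trig} this is not positive.
\end{proof}

\begin{Lem}\label{Lone}
Let $n\ge3$ and $t>0$. Let $r_1,\dots,r_n>0$ with $\sum_er_e\le nt$, and let
$\theta_1,\dots,\theta_n\in\R$ with $\sum_e\theta_e=0$. Then
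\[
 \sum_e\bigl(r_e^{-1}\cos\theta_e+i\sin\theta_e\bigr)\in
 \Bigl(\sum_er_e^{-1}\Bigr)\,\Pi(n,t).
\]
\end{Lem}

\begin{proof}
For $\alpha,\beta\in\R$ let $h$ be the maximum of $\alpha\re z+\beta\im z$ on
$\Pi(n,t)$. Since $\pm1\in\Pi(n,t)$, we have $h\ge|\alpha|$. A compact convex set is
the intersection of its supporting half planes, so it suffices to prove
\begin{equation}\label{supp}
 \sum_er_e^{-1}(h-\alpha\cos\theta_e)\ge\beta\sum_e\sin\theta_e .
\end{equation}

{\sl Case 1:} $\alpha\ge0$.

Let $\theta_*$ and $s$ be given by \eqref{star}. By the Cauchy--Schwarz inequality,
\[
 \sum_er_e^{-1}\ge\frac nt,\qquad
 \sum_er_e^{-1}\sin^2\frac{\theta_e}2\ge\frac nt\sin^2\frac{\theta_*}2 .
\]
In $h-\alpha\cos\theta_e=(h-\alpha)+2\alpha\sin^2(\theta_e/2)$ both coefficients are
non-negative. The left hand side of \eqref{supp} is therefore at least
$\frac nt(h-\alpha\cos\theta_*)$. Lemma \ref{Lpoly} with $\Theta=0$ gives
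$\cos\theta_*+is\in\Pi(n,1)$, and hence $\cos\theta_*+its\in\Pi(n,t)$. Thus
$h-\alpha\cos\theta_*\ge\beta ts$, and \eqref{supp} follows.

\medskip
{\sl Case 2:} $\alpha<0$.

Put $\theta_e':=\pi-\theta_e$. Then $\sin\theta_e'=\sin\theta_e$ and
$\alpha\cos\theta_e=|\alpha|\cos\theta'_e$. Define $\theta_*'$ by \eqref{star} from
the $\theta'_e$. As in Case 1, the left hand side of \eqref{supp} is at least
$\frac nt(h-|\alpha|\cos\theta'_*)$. We apply Lemma \ref{Lpoly} with $\Theta=n\pi$,
for which $P=-\Pi(n,1)$. By symmetry under conjugation it gives
$-\cos\theta_*'+its\in\Pi(n,t)$. Thus $h-|\alpha|\cos\theta'_*\ge\beta ts$, and
\eqref{supp} follows again.
\end{proof}

\section{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

\begin{proof}[Proof of Theorem \ref{T1}]\

{\sl Proof of (a):} Let $\lambda$ be an eigenvalue. We use the notation of Section 2
and write $\K=\K(L)$. By \eqref{cyc}, Lemma \ref{Lone} applies with $t=t_c>0$ to every
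cycle in \eqref{dec}. Since $\K$ is convex and contains $[-1,1]$ and all
$\Pi(n_c,t_c)$, it follows that $Z\in M\K$. Set
\[
 \ell:=\sum_{x\in Y}\mu(x)(\lambda_0-L_{xx})=M+\sum_{x\in Y}\mu(x)V^\varphi(x).
\]
Lemma \ref{Lconj} and the definition of $w$ give
\[
 \lambda-\lambda_0=Z-\ell,\qquad0\le M\le\ell\le w .
\]
Since $0\in\K$, we have $Z\in\ell\K$. Since $0\in\K-1$, we conclude that
\[
 \lambda-\lambda_0\in\ell(\K-1)\subset w(\K-1).
\]

{\sl Proof of (b):} All generators in question have the same polygon $\K$, so one
inclusion is (a). For the other, we multiply $k(x,y)$ by
$\kappa(x,y)e^{\psi(y)-\psi(x)}$, where $\kappa>0$ is symmetric and $\psi:X\to\R$.
This changes neither the allowed jumps nor the affinities.

Fix a cycle $c$. We can choose $\psi$ so that the ratio of forward to backward rate
equals $e^{\A_c/n_c}$ on every edge of $c$. On these edges we choose $\kappa$ so that
the two rates add up to $1$. On all other edges we let $\kappa\to0$. After division by
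the largest escape rate, which tends to $1$, the generators converge to that of a
homogeneous ring with bias $t_c$, extended by zero. Eigenvalues depend continuously on
the matrix, so all $z_j(n_c,t_c)-1$ are limits of eigenvalues from our family. The
same construction for a single edge, with both rates equal to $1$, produces the points
$0$ and $-2$. The convex hull of all these points is $\K-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The points $\pm1$ and $z_j(n_c,t_c)$ belong to the convex set
\[
 \{z\in\C:\ |\re z|\le1,\ (\im z)^2\le t^2(1-(\re z)^2)\}.
\]
Hence so does $\K(L)$, and Theorem \ref{T1}(a) gives \eqref{ellipse}. A non-real
boundary point of this set is an extreme point. It can belong to $\K(L)$ only if it is
one of the $z_j(n_c,t_c)$, and then $t_c=t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We replace $m$ by $Ce^{-2\varphi}m$ and $k(x,y)$ by $C^{-1}k(x,y)e^{2\varphi(y)}$,
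where $C$ normalizes the measure. This leaves $L$ and $w$ unchanged and gives an
equivalent norm. By \eqref{eik} we may thus assume $k(x,y)\le e^ak(y,x)$. We write
$L=B-q$, where $B$ is the Hilbert--Schmidt operator with kernel $k$ and $q:=B1$. Let
$E\supset[-2w,0]$ be the compact convex set of all $-\lambda_R+i\lambda_I$ satisfying
\eqref{ellipse} with $t=\tanh(a/2)$.

\medskip
{\sl Step 1:} We approximate $L$ by finite generators. Take an increasing sequence of
finite partitions which generates the $\sigma$-algebra, and discard null cells. Let
$P_n$ be the associated conditional expectations, $B_n:=P_nBP_n$ and $q_n:=P_nq$. Then
$0\le q_n\le w$, $q_n\to q$ almost everywhere, and $\|B_n-B\|\to0$.

Since $B_n1=q_n$, the restriction of $B_n-q_n$ to the range of $P_n$ is a Markov
generator on the set of cells. Its escape rates are at most $w$, and its jump rates
\[
 k_n(I,J)=\frac1{m(I)}\int_I\int_Jk(x,y)\,m(dy)\,m(dx)
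\]
satisfy $m(I)k_n(I,J)\le e^am(J)k_n(J,I)$. Thus $|\A_c|\le a\,n_c$ for each of its
cycles. By Corollary \ref{C1}, its spectrum lies in $E$.

\medskip
{\sl Step 2:} We pass to the limit. For $z\notin E$ consider the compact operators
\[
 K_n(z):=(z+q_n)^{-1}B_n,\qquad K(z):=(z+q)^{-1}B ,
\]
which are analytic in $z$. Since $B$ is compact, $\|(q_n-q)B\|\to0$. Hence
$K_n\to K$ in norm, locally uniformly in $z$. A non-zero fixed vector of $K_n(z)$
would lie in the range of $P_n$ and be an eigenvector of $B_n-q_n$ with eigenvalue
$z$. By Step 1, $1-K_n(z)$ is therefore invertible for all $z\notin E$.

The set $\C\setminus E$ is connected, and $\|K(z)\|<1$ for large $|z|$. By the
analytic Fredholm theorem \cite[Theorem VI.14]{RS}, $1-K(z)$ is invertible outside a
discrete subset of $\C\setminus E$. Given $z_0\notin E$, choose a closed disc in
$\C\setminus E$, centred at $z_0$, whose boundary avoids this subset. For large $n$
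the inverses $(1-K_n)^{-1}$ are uniformly bounded on the boundary. By the maximum
principle they are also uniformly bounded at $z_0$. It follows that $1-K(z_0)$ is
invertible, and so is $z_0-L=(z_0+q)(1-K(z_0))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]\

{\sl Proof of (a):} For two-way jumps, every connected component of $\{v\ne0\}$ can
serve as the class $Y$ of Section 2. In the notation \eqref{JS},
\[
 \sigma^v=2\sum_{e\in\mathcal E}J_e\artanh r_e\ge2\sum_{e\in\mathcal E}J_e^2/S_e .
\]
The real and imaginary parts of \eqref{agmon} give
\[
 \lambda_R\ge\sum_{e\in\mathcal E}S_e(1-\cos\theta_e)
 \ge\frac12\sum_{e\in\mathcal E}S_e\sin^2\theta_e,\qquad
 \lambda_I=\sum_{e\in\mathcal E}J_e\sin\theta_e .
\]
The Cauchy--Schwarz inequality now yields $\lambda_I^2\le\lambda_R\sigma^v$.

\medskip
{\sl Proof of (b):} By (a), the eigenfunction of a counterexample has to sit where
the invariant distribution is comparatively small. We therefore use a ring which is
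rarely visited. A delay on the way out of the ring will make the non-oscillating modes
decay faster than the oscillating one. Let $\ep:=N^{-4/5}$.

\medskip
{\sl Step 1:} We define a Markov generator $Q$ on three states $1,2,3$ by the rates
\[
 Q_{12}=1,\qquad Q_{23}=(1+\ep)^2,\qquad Q_{31}=\ep^2,\qquad
 Q_{21}=Q_{32}=Q_{13}=\ep^3 .
\]
If the three rates $\ep^3$ are replaced by $0$, the characteristic polynomial becomes
\[
 (z+1)\bigl(z+(1+\ep)^2\bigr)(z+\ep^2)-\ep^2(1+\ep)^2=z\,(z+1+\ep+\ep^2)^2 .
\]
Restoring these rates changes the coefficients by $O(\ep^3)$ and keeps the factor $z$.
The two other eigenvalues of $Q$ thus satisfy $(z+1+\ep+\ep^2)^2=O(\ep^3)$, so that
\begin{equation}\label{Qev}
 \re z\le-1-\ep+O(\ep^{3/2}).
\end{equation}
The invariant distribution $\nu$ of $Q$ satisfies
\begin{equation}\label{nu}
 \nu_1\le(1+\ep^3)\nu_1=\ep^2\nu_3+\ep^3\nu_2\le\ep^2 .
\end{equation}
The entropy production $\sigma_Q$ of $Q$ is the product of the current
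$\ep^2\nu_3-\ep^3\nu_1$ and the affinity $\log\bigl((1+\ep)^2\ep^{-7}\bigr)$. Hence
$\sigma_Q=O(\ep^2|\log\ep|)$.

\medskip
{\sl Step 2:} We replace the state $1$ by a ring $\Z/N\Z$, with forward rate $2b$ and
backward rate $b$, where
\[
 b:=\frac{\ep}{12\sin^2(\pi/N)} .
\]
For $j=2,3$, each state of the ring jumps to $j$ at rate $Q_{1j}$, and $j$ jumps to
each state of the ring at rate $Q_{j1}/N$. The rates between $2$ and $3$ are kept.
The resulting generator $L$ is irreducible and has two-way jumps.

On the functions which are constant on the ring, $L$ acts as $Q$. For $\zeta^N=1$,
$\zeta\ne1$, the function which equals $\zeta^x$ on the ring and vanishes at the two
other states is an eigenfunction, with eigenvalue
\[
 -1-\ep^3+2b(\zeta-1)+b(\bar\zeta-1).
\]
This accounts for all $N+2$ eigenvalues. Among those of the ring, the real part is
largest exactly for $\zeta=e^{\pm2\pi i/N}$, where we obtain $-\lambda_R\pm i\lambda_I$
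with
\[
 \lambda_R=1+\frac\ep2+\ep^3,\qquad
 \lambda_I=b\sin\frac{2\pi}N=\frac\ep6\cot\frac\pi N\sim\frac{N^{1/5}}{6\pi}.
\]
By \eqref{Qev}, for large $N$ this pair has a strictly larger real part than every
other non-zero eigenvalue of $L$.

\medskip
{\sl Step 3:} The invariant distribution of $L$ equals $\nu_1/N$ on the ring and
$\nu_2,\nu_3$ on the two other states. The edges of the ring contribute
$\nu_1b\log2$ to $\sigma$, and the remaining edges together contribute $\sigma_Q$.
By \eqref{nu},
\[
 \sigma=\nu_1b\log2+\sigma_Q=O(\ep^3N^2)+O(\ep^2|\log\ep|)=O(N^{-2/5}).
\]
Thus $\lambda_R\to1$, $\lambda_I\to\infty$ and $\sigma\to0$.
\end{proof}

\end{document}
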